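# The residual bootstrap for Markovian time series models: Limit theory without smoothing or contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The residual bootstrap for a Markov model $X_t=G(X_{t-1},\varepsilon_t)$ feeds a discrete distribution into the recursion, which in general destroys mixing. Its validity has therefore been proved after smoothing the residuals, or under structural conditions such as contraction. We show that neither is needed. For every measurable $G$ that generates a Harris chain with square-integrable return times, the unsmoothed bootstrap is consistent for every integrable additive functional that obeys the central limit theorem. The condition on the return times is sharp. The proof rests on the innovations that are drawn exactly once: they regenerate the bootstrap chain, although that chain need not regenerate given the data. The result extends to models with estimated parameters. As an application, we justify the goodness-of-fit test of Neumann and Paparoditis for nonlinear location–scale models with possibly discontinuous, non-contractive dynamics, and we obtain its local power.

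## 1. Introduction

Most models of nonlinear time series analysis can be written as

$$X_t=G(X_{t-1},\varepsilon_t),\tag{1.1}$$

where the $\varepsilon_t$ are i.i.d. with unknown law $F$, and $G$ is known up to a parameter. Inference is commonly calibrated by running (1.1) again, with innovations drawn with replacement from the residuals. The resulting chain is driven by a discrete law. However well the original chain behaves, its bootstrap version may fail to be mixing (cf. Andrews (1984)), and it may have no stationary law at all.

Beyond the linear case (Bose (1988), Kreiss and Franke (1992)), there have been two main responses. One is to smooth the residual distribution, which restores geometric ergodicity; see Franke, Kreiss, Mammen and Neumann (2002). Wu and Politis (2024), for example, smooth in their theory but use the raw residuals in practice. The other is to exploit a contraction property of $G$ through the weak dependence of Doukhan and Louhichi (1999); see Doukhan and Neumann (2008). Neumann and Paparoditis (2008) took the second route. They formulated a goodness-of-fit test for general $G$, but justified it model by model, for AR and ARCH processes.

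Closest to our setting is the work of Fan and Glynn (2026) on the equilibrium of the empirically driven chain. They require an atom or continuity properties, together with drift conditions that also control the empirical dynamics. In regression, where there is no feedback, Neumeyer and Van Keilegom (2019) showed that smoothing is unnecessary. The regenerative bootstrap of Bertail and Clémençon (2006) applies to Harris chains, but it resamples estimated cycles and does not use (1.1).

Our main result is that the validity of the residual bootstrap is governed by the recurrence of the original chain alone. If that chain is Harris recurrent with square-integrable return times, then the bootstrap reproduces the central limit theorem for every integrable additive functional that has one. The map $G$ only has to be measurable, and nothing is assumed about the bootstrap chain. For every return time law with finite mean and infinite variance, the conclusion fails for some $G$.

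The reason is that a positive fraction of the innovations in a bootstrap sample are drawn exactly once. If we condition on the resampled *indices* rather than on the data, these innovations are fresh draws from $F$. The splitting method of Nummelin (1978) and Athreya and Ney (1978) can be applied to them. After a split, the chain has forgotten the rest of the data, and it behaves like the original chain until an index is repeated within a cycle. The expected number of such repetitions is of the order of the second moment of the cycle length.

The scope of the results is limited in three ways. Contractive chains that are not Harris recurrent are not covered, so the weak dependence approach remains complementary. Estimated parameters are rounded to a lattice before resampling. For the test, we treat the null hypothesis and local alternatives, but not fixed alternatives.

Section 2 contains the assumptions and examples, and Section 3 the main theorem and its sharpness. Estimated parameters are introduced in Section 4, and the test is studied in Section 5. Section 6 develops the limit theory for the bootstrap chain. The remaining proofs are collected in Section 7.

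## 2. Assumptions and examples

The states and innovations take values in standard Borel spaces $\mathcal X$ and $\mathcal E$, and $G$ is measurable. Let $Q$ be the transition kernel of (1.1), and let $\tau_C=\inf\{t\ge1:X_t\in C\}$.

**(A1)** There are a set $C$, an integer $m\geq1$, a constant $\delta>0$ and a probability measure $\nu$ such that $Q^m(x,\cdot)\ge\delta\nu$ for $x\in C$. Moreover, $P_x(\tau_C<\infty)=1$ for all $x\in\mathcal X$, and $\sup_{x\in C}\mathrm E_x\tau_C^2<\infty$.

This is ergodicity of degree two, which is much weaker than geometric ergodicity. The chain has a unique invariant law $\pi$, and it may be periodic. We write $\langle g\rangle=\iint g\,d\pi\,dF$. For measurable $h:\mathcal X\times\mathcal E\to\mathbb R$, put $S_n=\sum_{t=1}^nh(X_{t-1},\varepsilon_t)$.

**(A2)** $\langle|h|\rangle<\infty$, and $n^{-1/2}(S_n-n\langle h\rangle)$ is tight when $X_0\sim\pi$.

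Tightness is necessary for a central limit theorem. Under (A1), it holds for all bounded $h$ (Lemma 6.2).

### 2.1. Nonlinear location–scale models

Let $X_t=(Y_t,\dots,Y_{t-p+1})$, where

$$Y_t=a(X_{t-1},\theta)+s(X_{t-1},\theta)\varepsilon_t.\tag{2.1}$$

Suppose that $F$ has a positive continuous density and that $s\ge s_0>0$. Suppose also that, for some $r>2$ and all $\vartheta$ near $\theta$,

$$|a(x,\vartheta)|+s(x,\vartheta)\|\varepsilon_1\|_r\le c+\sum_{i=1}^p\varrho_i|x_i|,\qquad \varrho_i\geq 0,\quad\sum_i\varrho_i<1 .$$

Then bounded sets are small with $m=p$, and $V(x)=1+\sum_iv_i|x_i|^r$ satisfies a geometric drift inequality for suitable $v_i>0$. Thus (A1) holds, as does (B1) below. Only the growth of $a$ and $s$ is restricted, so threshold models and models with chaotic skeletons are included.

### 2.2. Irregular and unstable examples

Let $X_t=a(X_{t-1})+\varepsilon_t \bmod 1$, with $F$ uniform. Then (A1) holds for every measurable $a$.

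Example 1 of Fan and Glynn (2026) lives on $\{0,1,\dots\}$. The chain moves from $x$ to $x+1$ if $\varepsilon_t\le x$, and to $0$ otherwise, where $F(\{k\})\propto(k+1)^{-\beta}$ and $1<\beta<2$. It satisfies (A1), although its bootstrap version is transient.

## 3. The bootstrap statistic and its limit distribution

In this section $G$ is known, and the *pool* $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ is observed. Let $F_n$ be its empirical law, and let $I_1,I_2,\dots$ be i.i.d. uniform on $\{1,\dots,n\}$ and independent of the data. For any fixed $x_0\in\mathcal X$, define

$$X_0^*=x_0,\qquad \varepsilon_t^*=\varepsilon_{I_t},\qquad X_t^*=G(X_{t-1}^*,\varepsilon_t^*),\qquad S_n^*=\sum_{t=1}^nh(X_{t-1}^*,\varepsilon_t^*).$$

The symbols $P^*$, $\mathrm E^*$, $\mathcal L^*$ and $\operatorname{med}^*$ refer to the conditional law given the data. The symbols $o_P$ and $O_P$ refer to the joint law of the data and the resampling.

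**Theorem 3.1.** *Suppose that (A1) and (A2) hold. There are $\sigma^2<\infty$ and a function $\psi$, with $\int\psi\,dF=0$ and $\int\psi^2dF\le\sigma^2$, such that $n^{-1/2}(S_n-n\langle h\rangle)\xrightarrow{d}\mathcal N(0,\sigma^2)$ for the stationary chain and*

$$\mathcal L^*\Big(n^{-1/2}\Big(S_n^*-n\langle h\rangle-\sum_{i=1}^n\psi(\varepsilon_i)\Big)\Big)\Longrightarrow\mathcal N(0,\sigma^2)\quad\text{in probability.}\tag{3.1}$$

*In particular, if $\sigma^2>0$, then*

$$\sup_z\big|P^*(S_n^*-\operatorname{med}^*S_n^*\le z)-P(S_n-n\langle h\rangle\le z)\big|\xrightarrow{P}0.$$

We centre at the median because the assumptions do not control bootstrap moments. By (3.1), $n^{-1}\operatorname{med}^*S_n^*$ is an asymptotically linear estimator of $\langle h\rangle$ with influence function $\psi$. For functions of the state, $\psi$ is the efficient influence function derived by Fan and Glynn (2026). Here it is attained even when the bootstrap chain has no equilibrium.

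The second moment in (A1) cannot be replaced by any weaker condition on the law of the return time.

**Theorem 3.2.** *Let $T$ be a random positive integer with $\mathrm ET<\infty=\mathrm ET^2$. There are a model (1.1), a state $o$ and a bounded function $h$ with the following properties. The state $o$ is reached almost surely from every state, and its return time has the law of $T$. Moreover, $n^{-1/2}S_n\xrightarrow{d}\mathcal N(0,1)$, whereas $n^{-1/2}S_n^*\xrightarrow{P}0$ for $x_0=o$.*

No choice of centring repairs the bootstrap in this example.

## 4. Bootstrap approximations with estimated parameters

We now observe a stationary stretch $X_0,\dots,X_n$ of $X_t=G(X_{t-1},\theta,\varepsilon_t)$, with $\theta\in\mathbb R^d$ and $F$ unknown. The innovations are recovered by a measurable function $w$ satisfying $w(x,G(x,\vartheta,e),\vartheta)=e$. Let $Q_\vartheta$ be the kernel for the parameter $\vartheta$ and the true $F$. Throughout, $\vartheta$ ranges over a neighbourhood of $\theta$.

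**(B1)** There are $V:\mathcal X\to[1,\infty)$, $\lambda<1$, $b<\infty$ and $m\geq1$ such that $Q_\vartheta V\le\lambda V+b$ for all $\vartheta$. For every $R$, there are $\delta_R>0$, a probability measure $\nu_R$ and a finite measurable function $\varphi_R$ such that

$$Q_\vartheta^m(x,\cdot)\ge\delta_R\nu_R,\qquad V(G(x,\vartheta,e))\le\varphi_R(e)\qquad\text{for all $\vartheta$, $e$ and $V(x)\le R$.}$$

**(B2)** For every $x$, $Q_\vartheta(x,\cdot)\to Q_\theta(x,\cdot)$ in total variation as $\vartheta\to\theta$. If $\theta_n=\theta+O(n^{-1/2})$, then the law of the data under $\theta$ is contiguous to their law under $\theta_n$.

**(B3)** $\hat\theta=\theta+O_P(n^{-1/2})$, and $\bar\theta$ is $\hat\theta$ rounded to the lattice $c_0n^{-1/2}\mathbb Z^d$, where $c_0>0$ is arbitrary.

Contiguity follows from local asymptotic normality; see Drost, Klaassen and Werker (1997) for models of the form (2.1). Rounding is Le Cam's device, used for time series by Kreiss (1987).

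The bootstrap series is generated as in Section 3, with the map $G(\cdot,\bar\theta,\cdot)$ and the raw residuals $w(X_{t-1},X_t,\bar\theta)$ as the pool.

**Theorem 4.1.** *Suppose that (B1)–(B3) hold and that $|h(x,y)|^r\le c\,(V(x)+V(y))$ for some $r>2$. Let $S_n=\sum_{t=1}^nh(X_{t-1},X_t)$ and $S_n^*=\sum_{t=1}^nh(X^*_{t-1},X^*_t)$. Then, for some $\sigma^2<\infty$,*

$$n^{-1/2}(S_n-\mathrm ES_n)\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad \mathcal L^*\big(n^{-1/2}(S_n^*-\operatorname{med}^*S_n^*)\big)\Longrightarrow\mathcal N(0,\sigma^2)\quad\text{in probability.}$$

## 5. A goodness-of-fit test

Consider the null hypothesis (2.1), and put $w(x,y,\vartheta)=(y-a(x,\vartheta))/s(x,\vartheta)$. Let $\tilde F$ be the empirical distribution function of the residuals $w(X_{t-1},Y_t,\hat\theta)$. Neumann and Paparoditis (2008) reject for large values of $\|U_n\|_\infty$, where

$$U_n(x,y)=\frac1{\sqrt n}\sum_{t=1}^n\mathbf 1(X_{t-1}\preceq x)\big[\mathbf 1(Y_t\le y)-\tilde F(w(X_{t-1},y,\hat\theta))\big]$$

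and $\preceq$ is the coordinatewise order. Let $U_n^*$ be the same process computed from the bootstrap series of Section 4 and an estimator $\hat\theta^*$. Define

$$\Delta(x,\vartheta,\vartheta')=\Big(\frac{a(x,\vartheta')-a(x,\vartheta)}{s(x,\vartheta)},\ \frac{s(x,\vartheta')}{s(x,\vartheta)}-1\Big)^{\!\top}.$$

**(C1)** $F$ has a continuous density $f$ with $ef(e)\to0$ as $|e|\to\infty$. Also, $s\ge s_0>0$ and $|x|^\gamma\le cV(x)$ for some $\gamma>0$. There are a function $W\ge1$ with $W^r\le cV$ for some $r>2$, and matrices $A(x)$ with $|A|\le W$, such that

$$|\Delta(x,\vartheta,\vartheta')-A(x)(\vartheta'-\vartheta)|\le W(x)\,|\vartheta'-\vartheta|\,(|\vartheta-\theta|+|\vartheta'-\theta|).$$

**(C2)** There are a matrix function $L$ with $|L|\le W$ and a centred vector function $\ell\in L^2(F)$ such that

$$\sqrt n(\hat\theta-\theta)=n^{-1/2}\sum_{t=1}^nL(X_{t-1})\ell(\varepsilon_t)+o_P(1),$$

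$$\sqrt n(\hat\theta^*-\bar\theta)=n^{-1/2}\sum_{t=1}^nL(X^*_{t-1})\big(\ell(\varepsilon_t^*)-\mathrm E^*\ell(\varepsilon_t^*)\big)+o_P(1).$$

Condition (C1) requires smoothness in the parameter, but none in $x$. Condition (C2) corresponds to the estimator expansions assumed by Neumann and Paparoditis. For example, let $s\equiv1$ and let $a$ be linear in an identifiable $\theta$. Then least squares satisfies (C2) when the innovations are centred with finite variance, provided that the residual mean is subtracted from the bootstrap responses.

Put $\dot f(e)=f(e)(1,e)$ and $\bar A=\int A\,d\pi$, and define

$$\chi_y(z,e)=\mathbf 1(e\le w(z,y,\theta))-F(w(z,y,\theta)),\qquad \Lambda(x,y)=\int_{z\preceq x}\dot f(w(z,y,\theta))(A(z)-\bar A)\,\pi(dz),$$

$$D_{x,y}(z,e)=\mathbf 1(z\preceq x)\chi_y(z,e)-\int_{z'\preceq x}\chi_y(z',e)\,\pi(dz')+\Lambda(x,y)L(z)\ell(e).$$

**Theorem 5.1.** *Suppose that (2.1), (B1)–(B3), (C1) and (C2) hold.*

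(i) *In $\ell^\infty(\mathbb R^{p+1})$, $U_n\xrightarrow{d}U$ and $\mathcal L^*(U_n^*)\Longrightarrow\mathcal L(U)$ in probability. Here $U$ is a tight centred Gaussian process with covariance $\langle D_{x,y}D_{x',y'}\rangle$.*

(ii) *Suppose that $U\not\equiv0$, and reject when $\|U_n\|_\infty$ exceeds the bootstrap $(1-\alpha)$-quantile. This test has asymptotic level $\alpha$.*

(iii) *Suppose that $U\not\equiv0$. Consider alternatives under which $X_0\sim\pi$ and, given $X_{t-1}=z$, the innovation has law $(1+n^{-1/2}k(z,e))F(de)$, where $k$ is bounded and $\int k(z,e)F(de)=0$. The limiting power exceeds $\alpha$ whenever $\langle D_{x,y}k\rangle\ne0$ for some $(x,y)$.*

For these alternatives, part (iii) confirms the conjecture on local power in Section 4.3 of Neumann and Paparoditis (2008).

## 6. Limit theorems for the bootstrap chain

### 6.1. Regeneration times

We use splitting in the retrospective form of Mykland, Tierney and Yu (1995). Under (A1), there is a measurable $\kappa:\mathcal X^2\to[0,1]$ with

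$$\kappa(x,y)Q^m(x,dy)=\delta\mathbf 1_C(x)\nu(dy).$$

Attach to the chain independent *marks* $B_t\sim\text{Bernoulli}(1/8)$ and independent uniform variables $\omega_t$, $t\ge1$. Let $\mathcal F_t$ be generated by all variables up to time $t$. Call $t\ge m+1$ a *regeneration time* if

$$(B_{t-m},B_{t-m+1},\dots,B_t)=(0,1,\dots,1)\quad\text{and}\quad\omega_t\le\kappa(X_{t-m},X_t).\tag{6.1}$$

Two occurrences of this pattern of marks cannot overlap. Denote the regeneration times by $\tau=T_1<T_2<\cdots$. Put $T_0=0$ and $\mu=\mathrm E_\nu\tau$.

**Lemma 6.1.** *Suppose that (A1) holds and that $K=\sup_{x\in C}\mathrm E_x\tau_C^r<\infty$ for some $r\ge2$. There are a constant $c=c(K,m,\delta,r)$ and a variable $\zeta\geq0$ such that $\tau\le\tau_C+\zeta$, $\sup_x\mathrm E_x\zeta^r\le c$ and $\mathrm E_\nu\tau^r\le c$. For $j\geq1$, $X_{T_j}$ has law $\nu$ and is independent of $\mathcal F_{T_{j-1}}$. Furthermore,*

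$$\sum_{k\ge0}P_\nu(\tau>k,\,X_k\in\cdot\,)=\mu\pi.\tag{6.2}$$

**Lemma 6.2.** *Suppose that (A1) holds and that $\langle h\rangle=0$.*

(i) *Under (A2), there is a measurable $u:\mathcal X\to\mathbb R$ such that $D(x,e)=h(x,e)+u(G(x,e))-u(x)$ satisfies $\langle D^2\rangle<\infty$ and $\int D(x,e)F(de)=0$ for $\pi$-almost all $x$.*

(ii) *If $h$ is bounded, then $\mathrm E_\pi|S_n|\le c\|h\|_\infty\sqrt n$, where $c$ depends only on an upper bound for $\mathrm E_\nu\tau^2$.*

Part (i) is a martingale decomposition in the sense of Gordin and Lifšic (1978). That tightness suffices for the central limit theorem for Harris chains goes back to Chen (1999). Both lemmas are proved in Section 7.

In the rest of this section, $G$ may depend on $n$. So may $Q,\pi,\kappa,\tau,\mu$ and all functions considered, and we suppress this index. Each $G$ satisfies (A1), with $F,C,m,\delta,\nu$ fixed.

For $1\le i<j$, let $P_\nu^{i,j}$ be the law of the marked chain started from $\nu$ when $\varepsilon_j$ is replaced by $\varepsilon_i$. We call $P_{x_0}$ and the $P_\nu^{i,j}$ the *reference laws*, and we assume the following as $n$ varies.

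**(R1)** $\tau^2$ is uniformly integrable under $P_\nu$.

**(R2)** $\tau$ is tight under each reference law.

A sequence of functions $g$ is *tame* if $g(X_t,\varepsilon_{t+1})$ is tight for each $t\geq0$ under each reference law.

If $G$ does not depend on $n$, then every finite measurable function is tame, and (R1) and (R2) follow from Lemma 6.1. For $P_\nu^{i,j}$, apply that lemma to the chain restarted at $X_j$.

### 6.2. Innovations that are drawn once

We continue the bootstrap up to time $2n$. A time $t\le2n$ is *single* if $I_t$ occurs only once in $I=(I_1,\dots,I_{2n})$. A pair of distinct times with equal indices is a *tie*. The fraction of single times converges in probability to $e^{-2}>1/8$.

Draw $M\sim\text{Bin}(2n,1/8)$ independently of $I$. If there are at least $M$ single times, mark a uniformly chosen set of $M$ of them. Otherwise, mark a uniformly chosen set of $M$ times. Let $B_t$ indicate that $t$ is marked. The pairs $(I_t,B_t)$ are exchangeable and $\sum_tB_t=M$, so the $B_t$ are i.i.d. Bernoulli$(1/8)$. The pool is independent of $(I,B)$.

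The event

$$\Omega_n=\{M\le n\text{ and all marked times are single}\}$$

has probability tending to one. Given $B$, the expected number of ordered ties is at most $4n$, and the unmarked times are exchangeable. Hence, for $s\neq t$ and $n\ge2$,

$$P(\Omega_n,\ I_s=I_t\mid B)\le\frac{4n}{n(n-1)}\le\frac8n.\tag{6.3}$$

Regeneration times of $X^*$ are defined by (6.1), with these marks and with independent $\omega_t$.

Let $\varepsilon'$ be an independent copy of the pool. For $s>m$ and $s+k\le2n$, let $\varepsilon^{s,k}$ be the pool with the coordinates $I_{s-m+1},\dots,I_{s+k}$ replaced by those of $\varepsilon'$.

**Lemma 6.3.** *Let $\Xi=(B_t,\omega_t,\varepsilon_t^*)_{s<t\le s+k}$, and let $X'\sim\nu$ be independent of everything else. On $\Omega_n$, for every measurable $\Phi\ge0$,*

$$\mathrm E\big[\mathbf 1(s\text{ is a regeneration time})\,\Phi(X_s^*,\Xi,\varepsilon^{s,k})\mid I,B\big]\le\mathrm E\big[\Phi(X',\Xi,\varepsilon')\mid I,B\big].$$

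**Proof.** We may assume that the pattern in (6.1) occurs at $s$. Then the times $s-m+1,\dots,s$ are single. Condition on all variables except $\omega_s$ and the $m$ pool values used at these times. This fixes $X_{s-m}^*$, $\Xi$ and $\varepsilon^{s,k}$, because those $m$ values are used nowhere else. The values themselves remain i.i.d. with law $F$. The conditional probability that $s$ is a regeneration time and $X_s^*\in dy$ is therefore

$$\kappa(X^*_{s-m},y)\,Q^m(X_{s-m}^*,dy)\le\nu(dy).$$

Finally, given $(I,B)$, the vector $\varepsilon^{s,k}$ has law $F^n$ and is independent of $\Xi$. □

Fix an integer $N\ge1$. Call $t\in\{0,\dots,n\}$ *$N$-regular* if there is a last regeneration time $\rho_t\le t$ and the indices $I_{\rho_t+1},\dots,I_{t+N}$ are distinct. Otherwise, call $t$ *$N$-exceptional*. For regular $t$, put $\varepsilon^{[t]}=\varepsilon^{\rho_t,\,t+N-\rho_t}$.

Given a regeneration at $s$, the later regeneration times up to $s+k$ are functions of $(X_s^*,\Xi)$. Apply Lemma 6.3 to the event $\{\rho_t=s\}$. When the indices are distinct, the innovations on the right-hand side are i.i.d. We may then drop the restrictions on $(I,B)$, average over the marks and sum over $s$. By (6.2), this gives

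$$\mathrm E\big[\mathbf 1(\Omega_n,\,t\text{ regular})\,\Phi(X_t^*,\varepsilon_{t+1}^*,\dots,\varepsilon_{t+N}^*,\varepsilon^{[t]})\big]\le\mu\int\Phi\,d(\pi\otimes F^N\otimes F^n)\tag{6.4}$$

for all $\Phi\ge0$. In the same way,

$$\mathrm E\big[\mathbf 1(\Omega_n,\,t\text{ regular})\,(t-\rho_t)\big]\le\sum_kkP_\nu(\tau>k)\le\mathrm E_\nu\tau^2.\tag{6.5}$$

**Lemma 6.4.** *For fixed $N$, the number of $N$-exceptional times is $O_P(1)$. If $g$ is tame, the maximum of $|g(X_t^*,\varepsilon_{t+1}^*)|$ over these times is $O_P(1)$.*

**Proof.** We work on $\Omega_n$. Call a regeneration time $s\le n$ *bad* if $s=\rho_t$ for some exceptional $t$. For bad $s$, let $(s+i,s+j)$, $1\le i<j$, be the tie after $s$ with the smallest $j$. Then $j\le t-s+N$, so there is no regeneration in $(s,s+j-N]$. That event involves only innovations with distinct indices. By Lemma 6.3 and (6.3), the expected number of bad $s$ with $j>K$ is at most

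$$8\sum_{j>K}jP_\nu(\tau>j-N).$$

By (R1), this is small for large $K$, uniformly in $n$.

Fix $K$. There are $O_P(1)$ ties at distance at most $K$, and hence $O_P(1)$ bad times with $j\le K$. Fix $K'>K$. With probability $1-O(n^{-1})$, no $K'+1$ consecutive times contain two ties, and the first $K'+1$ times contain none.

If $(s+i,s+j)$ is the only tie in $(s,s+K'+1]$, then the right-hand side of Lemma 6.3 describes a chain with law $P_\nu^{i,j}$. Count those such $s$ for which either no regeneration occurs in $(s,s+K']$, or $\max_{k\le K'}|g(X^*_{s+k},\varepsilon^*_{s+k+1})|>K''$. By (6.3), the expected count is at most

$$8\sum_{i<j\le K}P_\nu^{i,j}\Big(\tau>K'\ \text{ or }\ \max_{k\le K'}|g(X_k,\varepsilon_{k+1})|>K''\Big).$$

By (R2) and tameness, this is small if first $K'$ and then $K''$ is chosen large. The stretch before the first regeneration is bounded in the same way, using $P_{x_0}$. □

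### 6.3. A law of large numbers and a central limit theorem

The next result says that the bootstrap chain averages even functions that depend on the pool. Uniform integrability is understood asymptotically, as $n\to\infty$.

**Theorem 6.1.** *Suppose that (R1) and (R2) hold and that $\gamma_n\to0$. Let $K(x;\varepsilon)$ satisfy $|K|\le\gamma_nn$, and suppose that changing one coordinate of $\varepsilon$ changes $K$ by at most $\gamma_n$. If $K$ is uniformly integrable under $\pi\otimes F^n$, then*

$$\frac1n\sum_{t=0}^{n-1}K(X_t^*;\varepsilon)-\int K(x;\varepsilon)\,\pi(dx)\xrightarrow{P}0.$$

**Proof.** Put $\bar K=K-\int K\,d\pi$. For fixed $N$, let $A_t(\varepsilon)=N^{-1}\sum_{j=0}^{N-1}\bar K(X_{t+j}^*;\varepsilon)$. The expression in the theorem differs from $n^{-1}\sum_{t<n}A_t(\varepsilon)$ by at most $4\gamma_nN$. By Lemma 6.4, the $N$-exceptional times contribute $O_P(\gamma_n)$ to this average.

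For regular $t$, replace the second argument of $\bar K$ by $\varepsilon^{[t]}$, keeping the path $X^*$ unchanged. This changes $A_t$ by at most $2\gamma_n(t-\rho_t+N+m)$. By (6.5), the expectation of this bound on $\Omega_n$ tends to zero, uniformly in $t$.

Let $(X_j)$ be a stationary chain independent of $\varepsilon'$. By (6.4), and by Lemma 6.2(ii) applied to $K$ truncated at a level $v$,

$$\mathrm E\big[\mathbf 1(\Omega_n,\,t\text{ regular})|A_t(\varepsilon^{[t]})|\big]\le\mu\,\mathrm E\Big|\frac1N\sum_{j<N}\bar K(X_j;\varepsilon')\Big|\le\mu\Big(\frac{cv}{\sqrt N}+2\int_{|K|>v}|K|\,d(\pi\otimes F^n)\Big).$$

Let $n$, $N$ and $v$ tend to infinity, in this order. □

Suppose that $g(x)$ is tame and uniformly integrable under $\pi$. By (6.4) and Lemma 6.4, $\max_{t\le n}|g(X_t^*)|\le\gamma_nn$ with probability tending to one, provided that $\gamma_n\to0$ slowly enough. Theorem 6.1, applied to the truncated function, yields

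$$\frac1n\sum_{t<n}g(X_t^*)-\int g\,d\pi\xrightarrow{P}0,\qquad\max_{t\le n}|g(X_t^*)|=o_P(n).\tag{6.6}$$

**Theorem 6.2.** *Suppose that (R1) and (R2) hold. Let $D$ be tame, with $\int D(x,e)F(de)=0$ for $\pi$-almost all $x$. Suppose that $D^2$ is uniformly integrable under $\pi\otimes F$ and that $\langle D^2\rangle\to\sigma^2$. Put $\psi(e)=\int D(x,e)\pi(dx)$. Then*

$$\mathcal L^*\Big(n^{-1/2}\sum_{t=1}^nD(X_{t-1}^*,\varepsilon_t^*)-n^{-1/2}\sum_{i=1}^n\psi(\varepsilon_i)\Big)\Longrightarrow\mathcal N(0,\sigma^2)\quad\text{in probability.}$$

**Proof.** Choose $\gamma_n\to0$ such that $\gamma_n\sqrt n\to\infty$ and $\gamma_n^{-2}\langle D^2\mathbf 1(|D|>\gamma_n\sqrt n)\rangle\to0$. Put $\tilde D=D\mathbf 1(|D|\le\gamma_n\sqrt n)$. Then

$$n\langle\mathbf 1(D\ne\tilde D)\rangle\to0,\qquad\sqrt n\,\langle|D-\tilde D|\rangle\to0.\tag{6.7}$$

By (6.4) and Lemma 6.4 with $N=1$, the functions $D$ and $\tilde D$ agree along the bootstrap path with probability tending to one. Define

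$$K_1(x)=n^{-1/2}\sum_{i=1}^n\tilde D(x,\varepsilon_i),\qquad K_2(x)=n^{-1}\sum_{i=1}^n\tilde D^2(x,\varepsilon_i).$$

The functions $K_1$, $|K_1|$ and $K_2$ satisfy the two bounds of Theorem 6.1, with $2\gamma_n$ in place of $\gamma_n$. They are also uniformly integrable. For $K_2$ this holds because it is an average of uniformly integrable variables. For $K_1$, the conditional mean given $x$ tends to zero in $L^1(\pi)$ by (6.7), and the remainder has second moment at most $\langle D^2\rangle$.

Theorem 6.1, (6.7) and the weak law of large numbers now give

$$\frac1n\sum_{t<n}K_1(X_t^*)=n^{-1/2}\sum_{i=1}^n\psi(\varepsilon_i)+o_P(1),\qquad\frac1n\sum_{t<n}K_2(X_t^*)\xrightarrow{P}\sigma^2,\qquad\frac1n\sum_{t<n}|K_1(X_t^*)|=O_P(1).$$

Given the pool,

$$n^{-1/2}\sum_{t=1}^n\tilde D(X_{t-1}^*,\varepsilon_t^*)-\frac1n\sum_{t<n}K_1(X_t^*)$$

is a martingale with increments bounded by $2\gamma_n$. Its predictable variation is $n^{-1}\sum_{t<n}K_2(X_t^*)-n^{-2}\sum_{t<n}K_1^2(X_t^*)$. Since $|K_1|\le\gamma_nn$, this converges to $\sigma^2$ in probability. The martingale central limit theorem (Hall and Heyde (1980), Corollary 3.1), applied conditionally along subsequences, completes the proof. □

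## 7. Proofs of the auxiliary lemmas and the main results

**Proof of Lemma 6.1.** Let $t_0=\tau_C$, and let $t_{k+1}$ be the first visit to $C$ after time $t_k+m$. Condition on the path up to $t_k$ and on the marks and uniform variables before $t_k$. Then $t_k+m$ is a regeneration time with probability $q=(7/8)8^{-m}\delta$. Moreover, $t_{k+1}$ is no later than the $(m+1)$st return to $C$ after $t_k$. So $t_{k+1}-t_k$ has conditional $L^r$ norm at most $(m+1)K^{1/r}$. Minkowski's inequality gives $\tau\le\tau_C+\zeta$ with

$$\|\zeta\|_r\le m+(m+1)K^{1/r}\sum_{k\ge0}(1-q)^{k/r}.$$

Starting in $C$ and using the minorization at time $m$, we also obtain $\delta\mathrm E_\nu\tau_C^r\le(m+1)^rK$. This proves the moment bounds.

Since patterns cannot overlap,

$$P(\tau=t,\,X_t\in\cdot\mid\mathcal F_{t-m})=\mathbf 1(\tau>t-m,\ B_{t-m}=0,\ X_{t-m}\in C)\,8^{-m}\delta\,\nu(\cdot).$$

This and the strong Markov property prove the assertion about $X_{T_j}$. The measure on the left of (6.2) is invariant, because $\tau$ is a stopping time and $X_0$ and $X_\tau$ both have law $\nu$. Its total mass is $\mu$. □

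**Proof of Lemma 6.2.** Write $h_t=h(X_{t-1},\varepsilon_t)$, and define $D_t$ similarly. Put $u(x)=\mathrm E_x\sum_{t\le\tau}h_t$ if $\mathrm E_x\sum_{t\le\tau}|h_t|<\infty$, and $u(x)=0$ otherwise. We work under $P_\nu$. By (6.2), $u\in L^1(\nu)$ and $\int u\,d\nu=\mu\langle h\rangle=0$. The cycle sums

$$\xi_j=\sum_{T_{j-1}<t\le T_j}D_t=\sum_{T_{j-1}<t\le T_j}h_t+u(X_{T_j})-u(X_{T_{j-1}})$$

are integrable and satisfy $\mathrm E[\xi_j\mid\mathcal F_{T_{j-1}}]=0$.

Let $\tau^{(t)}$ be the first regeneration time whose pattern starts after $t$. On $\{\tau>t\}$, it equals $T_2$ if $\tau\le t+m$, and $T_1$ otherwise. Hence $\sum_{t<s\le\tau^{(t)}}|h_s|$ is integrable on this event. The Markov property and the definition of $u$ give $\mathrm E[\sum_{t<s\le\tau^{(t)}}D_s\mid\mathcal F_t]=0$ there. This sum equals $\sum_{t<s\le\tau}D_s+\mathbf 1(\tau\le t+m)\xi_2$, and the last term has conditional mean zero. Consequently,

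$$\mathrm E[\xi_1\mid\mathcal F_t]=\sum_{s\le t\wedge\tau}D_s.$$

If $\xi_1\in L^2$, this martingale is bounded in $L^2$. Then (6.2) shows that $\mu\langle D^2\rangle=\mathrm E\xi_1^2$ and that $\int D(x,e)F(de)=0$ for $\pi$-almost all $x$.

If $h$ is bounded, then $\|\xi_1\|_2\le3\|h\|_\infty\|\tau\|_2$ and $\mu\int|u|\,d\pi\le\|h\|_\infty\mathrm E[T_1T_2]$. Since $S_n=\sum_{t\le n}D_t+u(X_0)-u(X_n)$, part (ii) follows.

For (i), it remains to show that $\xi_1\in L^2$. As $\nu\le\mu\pi$, the sequence $S_n/\sqrt n$ is tight under $P_\nu$, and $\sup_t\mathrm E_\nu|h_t|<\infty$. The cycle lengths are 1-dependent and square-integrable, so $T_J=J\mu+O_P(\sqrt J)$. It follows that $S_{T_J}=O_P(\sqrt J)$, and hence $\sum_{j\le J}\xi_j=O_P(\sqrt J)$.

Given $X_0,X_{T_2},X_{T_4},\dots$, the variables $\eta_j=\xi_{2j-1}+\xi_{2j}$ are independent. Let $\eta_j'$ be conditionally independent copies. The differences $\eta_j-\eta'_j$ are conditionally symmetric, and their partial sums are $O_P(\sqrt J)$. The Paley–Zygmund inequality for Rademacher sums gives $\sum_{j\le J}(\eta_j-\eta_j')^2=O_P(J)$. The summands are stationary and 1-dependent, so $\mathrm E(\eta_1-\eta_1')^2<\infty$ by the law of large numbers.

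By Jensen's inequality, $\eta_1-\mathrm E[\eta_1\mid X_0,X_{T_2}]\in L^2$. Because $X_{T_2}$ is independent of $\mathcal F_{T_1}$, the conditional expectation of this variable given $\mathcal F_{T_1}$ is $\xi_1-\mathrm E[\eta_1\mid X_0]=\xi_1$. Thus $\xi_1\in L^2$. □

**Proof of Theorem 3.1.** Apply Lemma 6.2(i) to $h-\langle h\rangle$, and put $\sigma^2=\langle D^2\rangle$. The first assertion is the central limit theorem for stationary ergodic martingale differences. For the second, note that

$$S_n^*-n\langle h\rangle=\sum_{t=1}^nD(X_{t-1}^*,\varepsilon_t^*)+u(x_0)-u(X_n^*).$$

By (6.4) and Lemma 6.4, $u(X_n^*)=O_P(1)$. Theorem 6.2 now gives (3.1). The conditional median of the variable in (3.1) tends to zero in probability, which yields the last assertion. □

**Proof of Theorem 3.2.** Let $F$ be uniform on $(0,1]$, and realize $T$ as a function $T(e)$. Put

$$b_n(e)=\min\{(T(e)-1)(T(e)-2),\sqrt n\},\qquad\beta_n=\int b_n\,dF.$$

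Then $\beta_n\uparrow\infty$. We can therefore choose a finite, positive, integer-valued function $l$ such that $F(l\ge n)\ge\beta_n^{-1/2}$ for all large $n$.

The *ordinary* states are $o$ and the pairs $(k,A)$, where $k\ge1$ and $A\subset(0,1]$ is finite. The *trap* states are $\partial$ and $(k,\partial)$, $k\ge1$. Every pair with $k=0$ is identified with $o$. With innovation $e$, the transitions are

$$o\to(T(e)-1,\emptyset),\qquad(k,A)\to\begin{cases}(k-1,A\cup\{e\}),&e\notin A,\\ \partial,&e\in A,\end{cases}$$

$$\partial\to(l(e),\partial),\qquad(k,\partial)\to(k-1,\partial).$$

Under $F$, the state $o$ is reached almost surely from every state. Traps are never entered from ordinary states, so the return time to $o$ has the law of $T$. Let $h(x,e)=\operatorname{sign}(e-1/2)\mathbf 1(x\text{ is ordinary})$. Then $S_n$ is a simple random walk.

Given the pool, the bootstrap excursions from $o$ are i.i.d. By the birthday bound, an excursion whose first draw is $e$ enters $\partial$ with probability at least $1-\exp(-b_n(e)/2n)\ge b_n(e)/4n$. Its probability $p_n$ of entering a trap of length at least $n$ therefore satisfies

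$$4np_n\ge F_n(l\ge n)\int b_n\,dF_n.$$

By Chebyshev's inequality, each factor is asymptotically equivalent in probability to its mean. Thus $np_n\to\infty$ in probability.

Let $N_n$ be the number of times $t<n$ at which $X_t^*$ is ordinary. No such time follows the entry into a trap of length at least $n$. Wald's identity gives $\mathrm E^*N_n\le p_n^{-1}\int T\,dF_n=o_P(n)$. Finally, $S_n^*$ is the sum of a martingale with conditional variance at most $\mathrm E^*N_n$ and the term $N_n\int\operatorname{sign}(e-1/2)F_n(de)$. Both are $o_P(\sqrt n)$. □

**Proof of Theorem 4.1.** First take a deterministic sequence $\theta_n=\theta+O(n^{-1/2})$. Suppose that the data are generated under $\theta_n$ and that $\theta_n$ is used in place of $\bar\theta$. The pool is then exactly i.i.d. with law $F$, so we are in the setting of Section 6.

Let $C=\{V\le R\}$ with $R$ large. The drift inequality gives $P_x(\tau_C>k)\le cV(x)\varrho^k$ for some $\varrho<1$, uniformly in the parameter. Lemma 6.1 with third moments yields (R1). The bound involving $\varphi_R$ shows, by induction on $t$, that $V(X_t)$ is tight under every reference law. Together with Lemma 6.1, this gives (R2). It also shows that functions bounded by a multiple of $V(x)+V(G(x,\theta_n,e))$ are tame.

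The function $V^{1/r}$ satisfies a drift inequality as well. We use Harris' theorem in the form of Hairer and Mattingly (2011): drift and minorization on a sufficiently large level set imply geometric convergence in the weighted norm, with constants depending only on those in the two conditions. Applied to $Q_\vartheta^m$, it gives constants $c$ and $\varrho<1$, free of $\vartheta$, such that

$$|Q_\vartheta^kg-\pi_\vartheta g|\le c\varrho^kV^{1/r}\qquad\text{whenever }|g|\le V^{1/r}.$$

Put $g_\vartheta(x)=\int h(x,y)Q_\vartheta(x,dy)$ and $u_\vartheta=\sum_{k\ge0}(Q_\vartheta^kg_\vartheta-\pi_\vartheta g_\vartheta)$. The function

$$D_\vartheta(x,y)=h(x,y)-\pi_\vartheta g_\vartheta+u_\vartheta(y)-u_\vartheta(x)$$

has conditional mean zero and satisfies $|D_\vartheta|^r\le c(V(x)+V(y))$. Since $\pi_\vartheta V\le b/(1-\lambda)$, its square is uniformly integrable.

By (B2), $Q_\vartheta^k(x,\cdot)\to Q_\theta^k(x,\cdot)$ in total variation for all $k$ and $x$. The uniform bounds above then give $\pi_\vartheta\to\pi_\theta$ in total variation and $D_\vartheta\to D_\theta$ pointwise. Hence the stationary second moment of $D_{\theta_n}$ converges to that of $D_\theta$, which we call $\sigma^2$. As in the proof of Theorem 3.1, both assertions follow in this auxiliary setting.

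Let $d_n(\vartheta)$ be the bounded Lipschitz distance between $\mathcal N(0,\sigma^2)$ and the median-centred bootstrap law constructed with $\vartheta$. It is a function of the data. We have shown that $d_n(\theta_n)\to0$ in probability under $\theta_n$. By contiguity, the same holds under $\theta$. With probability arbitrarily close to one, $\bar\theta$ is one of a bounded number of lattice points within $O(n^{-1/2})$ of $\theta$. Therefore $d_n(\bar\theta)\xrightarrow{P}0$. □

**Proof of Theorem 5.1.** We treat two series at once, omitting stars:

- the data, with $\theta_n=\theta$ and innovation law $H_n=F$;
- the bootstrap series in the auxiliary setting of the preceding proof, with $H_n=F_n$ and with the pool included in $\mathcal F_0$.

Let $\eta=O_P(1)$ be any random vector, and compute $U_n$ with the estimate $\tilde\theta=\theta_n+\eta/\sqrt n$. Write $A_t=A(X_{t-1})$ and $W_t=W(X_{t-1})$. The ergodic theorem in the first case, and (6.6) in the second, give

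$$\frac1n\sum_{t=1}^ng(X_{t-1})\xrightarrow{P}\int g\,d\pi\quad\text{if }|g|\le cV^\beta,\ \beta<1,\qquad\text{and}\qquad\max_tW_t=o_P(\sqrt n).\tag{7.1}$$

By Donsker's theorem and its version for Efron's bootstrap, the processes $\sqrt n(H_n-F)$ and $Z_n=n^{-1/2}\sum_t(\mathbf 1(\varepsilon_t\le\cdot)-H_n)$ are asymptotically equicontinuous on the compact line $[-\infty,\infty]$. By Bernstein's inequality, with probability tending to one,

$$H_n(J)\le2F(J)+n^{-3/4}\qquad\text{for all intervals }J.\tag{7.2}$$

We also use the inequality of Freedman (1975). If a martingale has increments bounded by 2, then the probability that it exceeds $z$ in modulus while its predictable variation is at most $v$ is at most $2\exp(-cz^2/(v+z))$.

(i) *The residual distribution function.* This step follows the method of Koul (2002). For $v\in\mathbb R^2$, put $v\star e=v_1+(1+v_2)e$. The function $\dot f$ is continuous on $[-\infty,\infty]$, so $F(v\star e)-F(e)=\dot f(e)v+o(|v|)$ uniformly in $e$. Suppose that $\max_t|v_t|=o_P(1)$ and $\sum_t|v_t|=O_P(\sqrt n)$. The equicontinuity of $\sqrt n(H_n-F)$ then gives

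$$n^{-1/2}\sum_t\sup_e|H_n(v_t\star e)-H_n(e)-\dot f(e)v_t|\xrightarrow{P}0.\tag{7.3}$$

Take $v_t=\Delta(X_{t-1},\theta_n,\tilde\theta)=n^{-1/2}A_t\eta+O_P(n^{-1})W_t$. Then $\tilde F(e)=n^{-1}\sum_t\mathbf 1(\varepsilon_t\le v_t\star e)$. We claim that, uniformly in $e$,

$$\sqrt n(\tilde F-H_n)(e)=Z_n(e)+\dot f(e)\bar A\eta+o_P(1).\tag{7.4}$$

Fix $\eta_0$ and $\rho>0$. On $\{|\eta-\eta_0|\le\rho\}$, with probability tending to one, $v_t\star e$ lies between the predictable quantities $v_t^\pm\star e$, where

$$v_t^\pm=n^{-1/2}\big(A_t\eta_0\pm2\rho W_t(1,\operatorname{sign}e)^\top\big).$$

Consider the martingale obtained by compensating $\sum_t[\mathbf 1(\varepsilon_t\le v_t^\pm\star e)-\mathbf 1(\varepsilon_t\le e)]$. By (7.3), its predictable variation is $O_P(\sqrt n)$, uniformly in $e$. Freedman's inequality shows that it is $o_P(\sqrt n)$, uniformly over any grid of $O(n)$ values of $e$.

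Choose a grid that contains the $j/n$-quantiles of $F$ and whose mesh in $[-\infty,\infty]$ tends to zero. By (7.1) and (7.3), the expansion (7.4) holds on this grid up to an error $O(\rho)$. It extends to all $e$ by the monotonicity of $\tilde F$, by (7.2), and by the equicontinuity of $Z_n$ and $\dot f$. Cover the bounded range of $\eta$ by finitely many balls of radius $\rho$, and let $\rho\to0$. This proves (7.4).

(ii) *Expansion of $U_n$.* Put

$$R_n(x,y)=n^{-1/2}\sum_t\mathbf 1(X_{t-1}\preceq x)\big[\mathbf 1(Y_t\le y)-H_n(w(X_{t-1},y,\theta_n))\big].$$

We have $w(X_{t-1},y,\theta_n)=v_t\star w(X_{t-1},y,\tilde\theta)$. Also, $w(X_{t-1},y,\tilde\theta)$ and $w_t(y)=w(X_{t-1},y,\theta)$ are uniformly close in $[-\infty,\infty]$. Hence (7.3) and (7.4) give, uniformly in $(x,y)$,

$$U_n(x,y)=R_n(x,y)+\frac1n\sum_t\mathbf 1(X_{t-1}\preceq x)\big[\dot f(w_t(y))(A_t-\bar A)\eta-Z_n(w_t(y))\big]+o_P(1).$$

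Let $\phi$ be continuous on $[-\infty,\infty]$, and let $|g|\le cW$. The functions $z\mapsto\mathbf 1(z\preceq x)g(z)\phi(w(z,y,\theta))$ have finite $L^1(\pi)$ bracketing numbers. This is because orthants do, and because the last factor is continuous in $y\in[-\infty,\infty]$. So (7.1) holds uniformly over this class. With high probability, $Z_n$ is uniformly close to one of finitely many such $\phi$. We conclude that

$$U_n(x,y)=R_n(x,y)-\int_{z\preceq x}Z_n(w(z,y,\theta))\,\pi(dz)+\Lambda(x,y)\eta+o_P(1).\tag{7.5}$$

(iii) *Tightness of $R_n$.* Put $\gamma'=\min(\gamma/2,1)$. The points $i2^{-j}$, $|i|\le4^j$, divide $\mathbb R$ into right-closed cells of level $j$. Let $j_n$ be the largest $j$ with $2^{j\gamma'}\le n^{3/4}$. For a cell $J$, put

$$N(J)=\sum_{t=1-p}^n\mathbf 1(Y_t\in J),\qquad\bar N(J)=\sum_{t=1}^nP(Y_t\in J\mid\mathcal F_{t-1}).$$

For bounded cells, (7.2) gives $\bar N(J)\le cn2^{-j}+n^{1/4}$. For the two unbounded cells, (7.1) gives $N(J)\le O_P(n)2^{-j\gamma'}+p+1$.

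The usual exponential supermartingales show that $N\le2\bar N+n^{1/8}$ and $\bar N\le2N+n^{1/8}$, simultaneously for these polynomially many cells, with probability tending to one. Hence, for some $K_n=O_P(1)$,

$$N(J)+\bar N(J)\le K_n\,n2^{-j\gamma'}\qquad\text{for all cells of level }j\le j_n.$$

For $z=(x,y)$, let $z_j$ be the vector of right endpoints of the level-$j$ cells that contain its coordinates. On $\{K_n\le K\}$, the martingale $\sqrt n(R_n(z_{j+1})-R_n(z_j))$ has predictable variation at most $cKn2^{-j\gamma'}$. For $j<j_n$, Freedman's inequality gives

$$P\big(|R_n(z_{j+1})-R_n(z_j)|>2^{-j\gamma'/4},\ K_n\le K\big)\le2\exp(-c_K2^{j\gamma'/3}).$$

There are at most $2^{c(j+1)}$ such pairs at level $j$. Moreover, $|R_n(z)-R_n(z_{j_n})|\le cK_nn^{-1/4}$. Summing over the levels shows that $\sup_z|R_n(z)-R_n(z_j)|$ is small in probability when $j$ is large and $n\to\infty$.

(iv) *Convergence.* In (7.5), replace $\eta$ by the linear statistic from (C2). For fixed $(x,y)$, the main term is then a martingale. The integrals up to $e$ that occur in its conditional covariances converge, uniformly in $e$, when $H_n$ is replaced by $F$. With (7.1), the predictable covariations therefore converge to $\langle D_{x,y}D_{x',y'}\rangle$. The Lindeberg condition follows from (7.1) and $\ell\in L^2(F)$.

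Together with step (iii) and the equicontinuity of $Z_n$, this proves weak convergence of the main term to $U$. In the bootstrap case, the convergence holds conditionally, in probability. The expansion (7.5) holds uniformly for bounded $\eta$. Both statements carry over from $\theta_n$ to $\bar\theta$ by the last paragraph of the proof of Theorem 4.1. Assertion (i) now follows from (C2).

(v) *Level and local power.* By the log-concavity of Gaussian measures, the distribution function of $\|U\|_\infty$ is continuous and strictly increasing on $[0,\infty)$. The bootstrap quantile thus converges in probability to the $(1-\alpha)$-quantile $c_\alpha$ of $\|U\|_\infty$. This proves assertion (ii).

Under the null hypothesis, the log-likelihood ratio of the local alternatives is $n^{-1/2}\sum_tk(X_{t-1},\varepsilon_t)-\langle k^2\rangle/2+o_P(1)$. The alternatives are therefore contiguous, and the bootstrap quantile still converges to $c_\alpha$. By Le Cam's third lemma, $U_n\xrightarrow{d}U+\Psi$, where $\Psi(x,y)=\langle D_{x,y}k\rangle$ belongs to the Cameron–Martin space of $U$.

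The function $v\mapsto P(\|U+v\Psi\|_\infty\le c_\alpha)$ is even and log-concave. By the Cameron–Martin formula, it is real analytic. If $\Psi\not\equiv0$, it tends to zero at infinity, and so it is strictly decreasing on $[0,\infty)$. Its value at $v=1$ is then less than $1-\alpha$, which proves assertion (iii). □
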